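\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\underline d}
\DeclareMathOperator{\divv}{div}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\ }

\begin{document}
\title{The critical space dimension for the reaction $A_1+A_2\rightleftharpoons A_3$\\ with concentration-dependent diffusivities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the mass action reaction-diffusion system for $A_1+A_2\rightleftharpoons A_3$ with Fickian diffusivities that are bounded from below, but not necessarily from above. Bothe and Rolland obtained global classical solutions in space dimensions $N\le5$ for diffusivities $d_i(t,x,c)$, and in dimensions $N\le 9$ for diffusivities $d_i(c_i)$. We determine the exact range of dimensions in both cases. For general diffusivities, all solutions are global if $N\le15$. For every $N\ge16$, there are smooth diffusivities of polynomial growth for which a solution with smooth positive initial value blows up in finite time, although mass is conserved and entropy is dissipated. For diffusivities $d_i(c_i)$, solutions are global in every dimension, and this extends to networks of such reactions.
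\end{abstract}

\section{Introduction}

The concentrations $c=(c_1,\dots,c_P)$ of reacting species $A_1,\dots,A_P$ in a closed vessel $\Omega\subset\R^N$ obey the balance equations
\[
\partial_tc_i+\divv J_i=f_i(c),\qquad J_i=-d_i\nabla c_i ,
\]
if the fluxes are given by Fick's law. The coefficients $d_i$ generally vary with the composition of the mixture. Dilute mixtures lead to $d_i=d_i(c_i)$, and more complex situations to $d_i=d_i(t,x,c)$; see \cite{BR15} for the modeling. The basic nonlinear example is the association $A_1+A_2\rightleftharpoons A_3$ with mass action kinetics. We ask whether its solutions stay bounded on finite time intervals when the only quantitative information on the diffusivities is a positive lower bound.

For constant $d_i$, global existence is due to Rothe \cite{Rot84} for $N\le5$ and to Feng \cite{Fen91} for all $N$; see also the survey \cite{Pie10}. General quadratic systems with constant $d_i$ and control of mass are treated in \cite{CGV19,Sou18,FMT20}. For diffusivities $d_i(c_i)$, planar domains are covered by \cite{MW04}. The work closest to ours is that of Bothe and Rolland \cite{BR15}. Without any upper bound on the $d_i$, their main theorem gives global existence for $N\le5$ if $d_i=d_i(t,x,c)$, and for $N\le9$ if $d_i=d_i(c_i)$.

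Later, Fitzgibbon, Morgan, Tang and Yin \cite{FMTY21} developed an $L^p$-energy method which covers this reaction in every dimension, provided the diffusivities are also \emph{bounded from above}. Their functionals contain mixed monomials whose weights depend on the upper bound. Particular classes of degenerate diffusion, mostly of porous medium type, are studied in \cite{LP17,FLT20,YMT24}. Under the hypotheses of \cite{BR15} alone, we know of no published improvement of the numbers $5$ and $9$.

In view of these results, one might expect both restrictions to be artifacts of the proof. We show that this is true for diffusivities $d_i(c_i)$ and false for diffusivities $d_i(t,x,c)$. In the latter case, global existence holds for all admissible diffusivities and initial values \emph{if and only if $N\le15$}. Pierre and Schmitt \cite{PS97} showed that control of mass does not exclude blow-up, using specially designed reaction terms. In our example the reaction is the usual one, and it is the diffusivities that are designed.

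Section~\ref{S2} contains the global existence results. In Section~\ref{S3} we construct the solutions that blow up for $N\ge16$. Section~\ref{S4} extends the result for $d_i(c_i)$ to networks, and shows that inert species can replace the explicit dependence on $(t,x)$ in the counterexample. Two lemmas are proved in the Appendix.

\section{Global solutions of the Rothe system}\label{S2}

\subsection{Setting and well-posedness}

Let $\Omega\subset\R^N$ be a bounded domain of class $C^2$, let $Q_T=(0,T)\times\Omega$ and $k^f,k^b\ge0$. Writing $c=(c_1,c_2,c_3)=(u,v,w)$, we study
\begin{equation}\label{syst}
\left\{
\begin{aligned}
&\partial_tu-\divv(d_1(t,x,c)\nabla u)=k^bw-k^fuv,\\
&\partial_tv-\divv(d_2(t,x,c)\nabla v)=k^bw-k^fuv,\\
&\partial_tw-\divv(d_3(t,x,c)\nabla w)=k^fuv-k^bw,\\
&\partial_\nu c=0\ \text{ on }\partial\Omega,\qquad c(0,\cdot)=c_0 .
\end{aligned}\right.
\end{equation}
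As in \cite{BR15}, we assume one of the following, for some $\ud>0$:
\begin{align}
&d_i\in C^{2-}([0,\infty)\times\overline\Omega\times\R^3),\qquad d_i\ge\ud;\label{H1}\\
&d_i=d_i(c_i),\qquad d_i\in C^{2-}(\R),\qquad d_i\ge\ud.\label{H2}
\end{align}
Here $C^{2-}$ has its usual meaning: the first derivatives are locally Lipschitz continuous. The initial value satisfies
\begin{equation}\label{data}
c_0\in W^s_p(\Omega,\R^3_+),\qquad p>1,\qquad \tfrac Np<s<\min\big(1+\tfrac1p,\,2-\tfrac Np\big).
\end{equation}
We use three known results.
\begin{enumerate}[(A)]
\item \emph{Local theory} (Amann \cite[Sections 14--16]{Ama93}, in the form recalled in \cite[Section 2]{BR15}). System \eqref{syst} has a unique maximal weak $W^s_p$-solution, defined on an interval $[0,T^*)$. It is nonnegative, continuous on $[0,T^*)\times\overline\Omega$ and classical for $t>0$. If $T^*<\infty$, it is unbounded on $Q_{T^*}$. The same holds for $P$ species with locally Lipschitz, quasi-positive reaction terms.
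\item \emph{Scalar equations} (\cite[Lemma 1(i) and Theorem 4]{BR15}). Let $N\ge2$ and let $y\ge0$ be a classical solution of $\partial_ty-\divv(d\nabla y)=f$ on $Q_T$, with $\partial_\nu y=0$ and $d\ge\ud$. A bound for $f$ in $L^1(Q_T)$ gives a bound for $y$ in $L^q(Q_T)$ for each $q<(N+2)/N$. A bound for $f$ in $L^q(Q_T)$ with $q>(N+2)/2$ gives a bound for $y$ in $L^\infty(Q_T)$. These bounds depend on $\|y(0)\|_\infty$, and on $d$ only through $\ud$.
\item \emph{Parabolic embedding} (\cite[Chapter II, \S3]{LSU68}). With $\sigma:=(N+2)/N$, the space $L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;H^1(\Omega))$ embeds into $L^{2\sigma}(Q_T)$. The constant is uniform for bounded $T$.
\end{enumerate}

\begin{theo}\label{th1}
Assume \eqref{data}. The solution of \eqref{syst} is global, and hence bounded on $Q_T$ for every $T>0$, in each of the following cases:
\begin{enumerate}[\quad(i)]
\item $N\le15$ and the diffusivities satisfy \eqref{H1};
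\item $N$ is arbitrary and the diffusivities satisfy \eqref{H2}.
\end{enumerate}
\end{theo}

\noindent{\it Outline of the proof.} The bootstrap in \cite{BR15} discards the loss term $-k^fuv$ in the first two equations. For (i) we keep it, and estimate $\int_\Omega(u^\ell/\ell+v^\ell/\ell+w^q/q)$ with two different exponents. This functional has no mixed terms, so it is compatible with arbitrary diffusivities. The resulting iteration can stall only at a root of a certain quadratic polynomial, whose discriminant is $N^3(N-16)$. For (ii), we show that the total mass density satisfies an inequality of Hardy type. This gives all $L^q$-bounds directly.

\subsection{Proof of Theorem \ref{th1}}

The case $N\le2$ is contained in \cite[Theorem 1]{BR15}, so let $N\ge3$. Fix a finite $T\le T^*$. By (A), it is enough to bound $c$ on $Q_T$. All estimates are derived on $Q_{T'}$ with $T'<T$, where $c$ is bounded, and their constants do not depend on $T'$. After a small shift of the initial time, we may assume that $c$ is classical up to $t=0$.

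\step{Step 1. A first estimate.}
The integrals of $u+w$ and $v+w$ over $\Omega$ are conserved. Integrating the first equation, we see that $k^fuv$ is bounded in $L^1(Q_T)$, and therefore so are all reaction terms. By (B),
\begin{equation}\label{start}
w\ \text{ is bounded in }L^{\sigma m}(Q_T)\quad\text{for every }m\in[1/\sigma,1).
\end{equation}

\step{Step 2. The bootstrap for general diffusivities.}

\begin{lem}\label{lemboot}
Assume \eqref{H1}, and let $w$ be bounded in $L^{\sigma m}(Q_T)$ for some $m\ge1/\sigma$. Let $\ell,q>1$ satisfy
\begin{equation}\label{cond}
\frac1m\le\frac1\ell+\frac2N,\qquad \frac\gamma m\le\frac1q+\frac2N,\qquad\text{where }\gamma:=\frac{2(q-1)}{\ell-1}.
\end{equation}
Then $u,v$ are bounded in $L^{\sigma\ell}(Q_T)$ and $w$ is bounded in $L^{\sigma q}(Q_T)$.
\end{lem}

\begin{proof}
If $w^{q-1}>u^{\ell-1}+v^{\ell-1}$, then $u,v\le w^{\gamma/2}$, and so $uv\le w^\gamma$. Consequently,
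\begin{equation}\label{point}
(u^{\ell-1}+v^{\ell-1}-w^{q-1})(k^bw-k^fuv)\le k^b(u^{\ell-1}+v^{\ell-1})\,w+k^fw^{q-1}w^\gamma
\end{equation}
holds everywhere. We multiply the three equations by $u^{\ell-1}$, $v^{\ell-1}$ and $w^{q-1}$, add them and integrate. (For an exponent below $2$, use $(u+\eps)^{\ell-1}$, and so on, and let $\eps\to0$.) The diffusion terms control $\nabla u^{\ell/2}$, $\nabla v^{\ell/2}$ and $\nabla w^{q/2}$ in $L^2$, since $d_i\ge\ud$. Write $\|\cdot\|_r$ for the norm of $L^r(Q_{T'})$. Then (C) and \eqref{point} give
\[
X:=\|u\|_{\sigma\ell}^\ell+\|v\|_{\sigma\ell}^\ell+\|w\|_{\sigma q}^q\le C\Big(1+\int_{Q_{T'}}\big[(u^{\ell-1}+v^{\ell-1})\,w+w^{q-1}w^\gamma\big]\Big).
\]
Conditions \eqref{cond} are equivalent to
\[
\frac{\ell-1}{\sigma\ell}+\frac1{\sigma m}\le1,\qquad\frac{q-1}{\sigma q}+\frac\gamma{\sigma m}\le1 .
\]
H\"older's inequality therefore yields
\[
X\le C\big(1+X^{(\ell-1)/\ell}\|w\|_{\sigma m}+X^{(q-1)/q}\|w\|_{\sigma m}^\gamma\big).
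\]
Since $X$ is finite and appears on the right with powers less than one, it is bounded.
\end{proof}

Let $N\le15$, and let $S$ be the supremum of all $m$ for which $w$ is bounded in $L^{\sigma m}(Q_T)$. By \eqref{start}, $S\ge1$. Suppose that $S<\infty$. We claim that some $\ell>1$ satisfies
\begin{equation}\label{strict}
\frac1S<\frac1\ell+\frac2N,\qquad 2(S-1)<(\ell-1)\Big(1+\frac{2S}N\Big).
\end{equation}
If $S\ge N/2$, any large $\ell$ will do. Otherwise, the first inequality means $\ell<\ell^*:=NS/(N-2S)$, and $\ell^*>1$. For $\ell=\ell^*$, the second one reads
\[
2N(S-1)(N-2S)<\big((N+2)S-N\big)(N+2S),
\]
that is,
\begin{equation}\label{quad}
(6N+4)S^2-N(N+4)S+N^2>0 .
\end{equation}
The discriminant of this polynomial is $N^3(N-16)<0$. So \eqref{quad} is true, and \eqref{strict} holds for $\ell$ slightly below $\ell^*$.

Now \eqref{strict} says that both inequalities in \eqref{cond} hold strictly for $m=q=S$. By continuity, they hold for some $m<S<q$. Lemma~\ref{lemboot} then contradicts the definition of $S$. Hence $S=\infty$. Applying the lemma with $q=\ell$ and $m=2\ell$, we conclude that $c$ is bounded in $L^q(Q_T)^3$ for every $q<\infty$.

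\step{Step 3. Diffusivities $d_i(c_i)$.}
Set $D_i(y)=\int_0^yd_i$. The next lemma is proved in the Appendix.

\begin{lem}\label{lemhardy}
Assume \eqref{H2}. Let $c=(c_1,\dots,c_P)\ge0$ be a classical solution on $[0,T)\times\overline\Omega$, $T<\infty$, of
\[
\partial_tc_i-\Delta D_i(c_i)=f_i,\qquad\partial_\nu c_i=0,
\]
where $\sum_ie_if_i=0$ for some constants $e_i>0$. Then $W:=\sum_ie_ic_i$ satisfies
\[
\int_\Omega W(t)\,\varphi^2\le C\int_\Omega\big(|\nabla\varphi|^2+\varphi^2\big)\qquad\text{for all }t\in[0,T),\ \varphi\in H^1(\Omega),
\]
with $C$ independent of $t$ and $\varphi$.
\end{lem}

We apply it with $W=u+v+2w$. For $q\ge2$ and $\eps>0$,
\begin{equation}\label{lp}
\frac1q\frac d{dt}\int_\Omega u^q+\frac{4\ud(q-1)}{q^2}\int_\Omega|\nabla u^{q/2}|^2\le k^b\int_\Omega Wu^{q-1}\le\eps\int_\Omega Wu^q+C_\eps\int_\Omega W .
\end{equation}
Take $\varphi=u^{q/2}$ in Lemma~\ref{lemhardy} and choose $\eps$ so small that the gradient term is absorbed. Since $\int_\Omega W$ is constant, Gronwall's lemma bounds $u$ in $L^\infty(0,T;L^q(\Omega))$. The same applies to $v$. Finally, $k^fuv\,w^{q-1}\le k^f\big((uv)^q+w^q\big)$, so $w$ is also bounded in $L^\infty(0,T;L^q(\Omega))$.

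\step{Step 4.}
In both cases, the reaction terms are now bounded in $L^q(Q_T)$ for every $q<\infty$. By (B), $c$ is bounded on $Q_T$, and (A) gives $T^*=\infty$.\hfill$\Box$

\begin{rem}
Lemma~\ref{lemhardy} uses a time primitive of the summed equations. This device is known from the theory for constant diffusivities; see \cite{FMT20,BDD26} and the references there. Proposition 2 of \cite{BDD26} is the closely related inequality in which $\varphi$ is the density itself. In those papers the primitive is bounded by means of $\max_id_i$. We use instead the multiplier from the proof of \cite[Lemma 2]{BR15}.
\end{rem}

\section{Blow-up for general diffusivities}\label{S3}

\subsection{Optimality of the dimension bound}

\begin{theo}\label{th2}
Let $N\ge16$, $x_0\in\Omega$ and $k^f,k^b,\ud>0$. There exist $C^\infty$-diffusivities with
\[
d_i=d_i(t,x,c_3),\quad \ud\le d_i\le C(1+|c_3|)^{2N^2}\quad(i=1,2),\qquad d_3\equiv\ud,
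\]
and a smooth positive initial value $c_0$, constant near $\partial\Omega$, such that the solution of \eqref{syst} satisfies
\[
T^*<\infty\qquad\text{and}\qquad c_3(t,x_0)\to\infty\ \text{ as }t\to T^* .
\]
They can be chosen so that $T^*$ and the $L^1$-distance from $c_0$ to the equilibrium $\frac{k^b}{k^f}(1,1,1)$ are arbitrarily small.
\end{theo}

\noindent{\it Outline of the proof.} The following count only motivates the construction. Suppose that $A_3$ has mass $r^a$ in a ball of radius $r$. It stays there for a time $r^2$, during which it releases a mass $r^{a+2}$ of $A_1$ and of $A_2$. We prevent recombination by making $d_2$ very large on the right of the origin and $d_1$ very large on the left. Then $A_2$ is carried away on the right and $A_1$ accumulates there, up to the level $U=r^{a+2-N}$. The opposite happens on the left.

Next, two cones of high diffusivity connect these two stores to a ball of radius $\rho\ll r$. In this ball they recombine within a time $\rho^2$, provided $U^2\rho^{N+2}\ge r^{a+2}$. We are back in the initial situation if $\rho^a=r^{a+2}$. For $a>2$, these two requirements are compatible exactly when
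\[
N\ge\frac{(a+2)^2}{a-2}.
\]
The minimum of the right-hand side is $16$. It is attained at $a=6$, where $\rho=r^{4/3}$.

We first realize infinitely many such cycles with coefficients $a_i(t,x)$, which become singular at the final time. They are large only where $c_3$ is large, so they can be written as smooth functions of $(t,x,c_3)$ along the solution.

\subsection{Proof of Theorem \ref{th2}}

Passing to $\frac{k^f}{k^b}\,c\big(t/k^b,\,x_0+\sqrt{\ud/k^b}\,x\big)$, we may assume $k^f=k^b=\ud=1$ and $x_0=0$. We write $B_r$ for the open ball of radius $r$ about $0$. For any other set $E$, we write $E_r$ for its open $r$-neighborhood and $\langle\cdot\rangle_E$ for the mean value over $E$.

\step{Step 1. Constants and scales.}
The following objects are fixed in this order and depend only on $N$.
\begin{enumerate}[(a)]
\item Let $V$ be the volume of $\{x\in B_1:|x|<2x_1\}$, and choose $\eps\in(0,1)$ with $|B_{3\eps}|\le V/8$.
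\item Choose $\psi\in C_c^\infty(B_3\cap\{x_1>\eps/2\})$ with $0\le\psi\le1$ and $\psi=1$ on $B_2\cap\{x_1\ge\eps\}$. Put $\delta_1=(2+\|\Delta\psi\|_\infty)^{-1}$.
\item Choose $0\le\omega\in C_c^\infty(B_1)$ with $\int\omega=1$, and $\delta_2\in(0,\frac12]$ with $2\delta_2(1+\|\Delta\omega\|_{L^1})|B_2|\le V/8$. Put $\mu=\min(V/8,\ \delta_2|B_1|/512)$.
\item Let $G(t,x,y)$ be the Dirichlet heat kernel of $B_{25}$, and let $G_0>0$ be its minimum on $[1,5]\times\overline B_3\times\overline B_{24}$. Choose $0\le\zeta\in C_c^\infty(B_{25})$ with $\int G(t,x,y)\zeta(y)\,dy\ge2$ for $0<t\le3$, $|x|\le3$. A large multiple of a cut-off function equal to $1$ on $B_4$ has this property.
\item Choose $\kappa\in(0,1]$ with $\kappa^6\le\frac12G_0\mu\delta_1^2$, and put $\Lambda=\kappa^{-N-2}$.
\end{enumerate}
Starting from a small $r_0>0$ and $t_0=0$, define
\[
r_{k+1}=\kappa r_k^{4/3},\quad H_k=\Lambda r_k^{6-N},\quad R_k=r_k^{1/N},\quad s_k=t_k+2r_k^2,\quad t_{k+1}=s_k+2r_{k+1}^2 .
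\]
When $k$ is fixed, we abbreviate
\[
r=r_k,\quad\rho=r_{k+1},\quad R=R_k,\quad\lambda=\rho^{-N-3},\quad U=\delta_1H_kr^2=\delta_1\Lambda r^{8-N},
\]
and we use the convex sets
\[
F=\{x\in B_R:\ x_1>6\rho\},\qquad K=\{x\in B_r:\ |x|<2x_1+3\rho\}.
\]
The initial value is
\[
u_0=v_0=1,\qquad w_0(x)=1+H_0\,\zeta(x/r_0).
\]
Let $M=2|\Omega|+1$ and $h(y)=y\log y-y+1$. We take $r_0$ so small that, for all $k$,
\begin{equation}\label{small}
\begin{gathered}
25r\le R\le\tfrac12,\qquad \overline B_{2R}\subset\Omega,\qquad 12\rho\le\eps r,\qquad e^{-5r^2}\ge\tfrac12,\qquad U\ge1,\\
\frac{2M}{|F|}\le r^{-2},\qquad \frac{16}\lambda\le\min\big(Vr^N,\ \delta_2|B_1|\rho^{N+2}\big),\qquad\int_\Omega(w_0-1)\le1,\qquad\int_\Omega h(w_0)\le1 .
\end{gathered}
\end{equation}
This is possible because $\rho/r\to0$, $r/R\to0$ and $|F|/r\to|B_1|/2$ as $r\to0$, while the last two integrals are $O(r_0^6|\log r_0|)$. Since $r_{k+1}\le r_k/12$, the limit $T:=\lim t_k$ is finite, and
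\begin{equation}\label{time}
T-t_k=2r_k^2+4\sum_{j>k}r_j^2\le3r_k^2 .
\end{equation}

We record some geometric facts. We have $B_\rho\subset K\cap(-K)$ and $|K|\ge Vr^N$. As $x\mapsto|x|-2x_1$ is $3$-Lipschitz, every $x\in K_{3\rho}$ satisfies $|x|<2x_1+12\rho$. Together with \eqref{small}, this gives
\begin{equation}\label{geom}
K_{3\rho}\subset B_{2r}\cap\{x_1>-4\rho\},\qquad K_{3\rho}\setminus F\subset B_{24\rho},\qquad K_{3\rho}\cap\{x_1<\eps r\}\subset B_{3\eps r}.
\end{equation}

\step{Step 2. The coefficients $a_i(t,x)$.}
For each $k$, choose cut-off functions with values in $[0,1]$ such that
\begin{align*}
&\alpha\in C_c^\infty(F_\rho),\quad\alpha=1\text{ on }F, &&\theta\in C_c^\infty((t_k,t_{k+1})),\quad\theta=1\text{ on }[s_k-r^2,\,s_k+\rho^2],\\
&\beta\in C_c^\infty(K_\rho),\quad\beta=1\text{ on }K, &&\eta\in C_c^\infty((s_k,t_{k+1})),\quad\eta=1\text{ on }I':=[s_k+\delta_2\rho^2,\,s_k+2\delta_2\rho^2].
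\end{align*}
Define
\[
b_{1,k}(t,x)=\lambda\big(\theta(t)\alpha(-x)+\eta(t)\beta(x)\big),\qquad b_{2,k}(t,x)=b_{1,k}(t,-x),\qquad a_i=1+\sum_{k\ge0}b_{i,k}.
\]
The support of $b_{i,k}$ lies in $(t_k,t_{k+1})\times B_{2R_k}$, so $a_1$ and $a_2$ are smooth on $[0,T)\times\overline\Omega$. Note also that $\alpha(-x)=0$ if $x_1\ge-5\rho$.

Let $(u,v,w)$ be the solution of \eqref{syst} with diffusivities $(a_1,a_2,1)$ and the initial value above. It exists on all of $[0,T)$. Indeed, the coefficients are bounded on $[0,T']\times\overline\Omega$ for every $T'<T$. By \cite[Theorem 1.4]{FMTY21}, a Neumann system with bounded, uniformly elliptic coefficients has a unique weak solution, bounded on finite time intervals, if its reaction terms are quasi-positive polynomials with control of mass and linearly bounded intermediate sums. Here $f_1,f_2\le w$ and $f_1+f_2+2f_3=0$, so this result applies, and (A) excludes a breakdown before $T$. By the minimum principle, $u,v,w$ are positive.

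\step{Step 3. Consequences of mass and entropy.}
Conservation of mass gives $\int_\Omega u(t)\le M$ and $\int_\Omega v(t)\le M$. Multiply the equations by $\log u$, $\log v$, $\log w$ and use $(uv-w)\log(uv/w)\ge0$. This yields
\[
4\int_{Q_T}\big(a_1|\nabla\sqrt u|^2+a_2|\nabla\sqrt v|^2\big)\le\int_\Omega h(w_0)\le1 .
\]
On a bounded convex domain $E$, the Poincar\'e inequality $\int_E|f-\langle f\rangle_E|^2\le\pi^{-2}(\operatorname{diam}E)^2\int_E|\nabla f|^2$ holds \cite{PW60,Beb03}. Hence, if $E\subset\Omega$ is convex with diameter at most $1$, and $a_1\ge\lambda$ on $I\times E$ for some interval $I$, then
\begin{equation}\label{poinc}
\int_I\int_E\big|\sqrt u-\langle\sqrt u\rangle_E\big|^2\le\frac1{4\lambda}.
\end{equation}
The same holds for $v$ and $a_2$.

In particular, $a_2\ge\lambda$ on $[s_k-r^2,s_k+\rho^2]\times F$. Put $g=2|\sqrt v-\langle\sqrt v\rangle_F|^2$ on this set. Then $v\le2\langle\sqrt v\rangle_F^2+g\le 2M/|F|+g$, so
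\begin{equation}\label{evac}
v\le r^{-2}+g\ \text{ on }[s_k-r^2,s_k+\rho^2]\times F,\qquad\int_{s_k-r^2}^{s_k+\rho^2}\!\!\int_Fg\le\frac1\lambda .
\end{equation}
Lower bounds for $u$ will come from the following form of Kato's inequality, proved in the Appendix.

\begin{lem}\label{lemkato}
Let $0<t'<t''<T$. Let $z\ge0$ be smooth on $[t',t'']\times\Omega$, with compact support in $x$, and suppose that $\nabla z=0$ wherever $a_1\ne1$. Then
\[
\int_\Omega(z-u)_+(t'')\le\int_\Omega(z-u)_+(t')+\int_{t'}^{t''}\!\!\int_{\{u<z\}}\big(\partial_tz-\Delta z+uv-w\big).
\]
\end{lem}

\step{Step 4. The induction over the scales.}
We prove that, for all $k\ge0$,
\begin{equation}\label{ind}
w\ge H_k\quad\text{on }[t_k,T)\times B_{3r_k}.
\end{equation}
Recall that $\partial_tw-\Delta w+w=uv\ge0$. For $k=0$, we compare with the Dirichlet problem in $B_{25r_0}$. By (d), \eqref{small} and \eqref{time}, this gives $w\ge2e^{-t}H_0\ge H_0$ on $[0,T)\times B_{3r_0}$. Now assume \eqref{ind} for some $k$.

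\medskip\noindent{\it Accumulation of $A_1$.} On $[s_k-r^2,s_k]$, let
\[
z(t,x)=\delta_1H_k\,(t-s_k+r^2)\,\psi(x/r).
\]
Then $0\le z\le U$, $z(s_k-r^2)=0$, and the spatial support of $z$ lies in $B_{3r}\cap F$. On this support $a_1=1$, because $\eta$ still vanishes. By (b) and \eqref{ind}, we have there
\[
\partial_tz-\Delta z+r^{-2}z\le\delta_1H_k(2+\|\Delta\psi\|_\infty)=H_k\le w .
\]
On $\{u<z\}$, estimate \eqref{evac} gives $uv\le r^{-2}z+Ug$. Lemma~\ref{lemkato} thus yields
\begin{equation}\label{charge}
\int_\Omega\big(U\psi(x/r)-u(s_k,x)\big)_+dx\le\frac U\lambda .
\end{equation}

\noindent{\it Recombination in the small ball.} Put
\[
I=[s_k,\,s_k+2\delta_2\rho^2],\qquad J=\int_I\int_{B_{24\rho}}uv .
\]
We claim that
\begin{equation}\label{J}
J\ge\mu\min\big(Ur^N,\ U^2\rho^{N+2}\big).
\end{equation}
If $J>VUr^N/8$, this is clear. So assume $J\le VUr^N/8$.

Let $\phi$ be the convolution of $\rho^{-N}\omega(\cdot/\rho)$ with the indicator function of $K_{2\rho}$. Then $0\le\phi\le1$, $\phi=1$ on $K_\rho$, $\operatorname{supp}\phi\subset K_{3\rho}$, and $|\Delta\phi|\le\|\Delta\omega\|_{L^1}\rho^{-2}$. The gradient of $\phi$ vanishes on the support of $\beta$. By \eqref{geom}, it also vanishes on the support of $\alpha(-\,\cdot)$. Hence Lemma~\ref{lemkato} applies to $z=U\phi$ on $I$.

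We have $\psi(x/r)=1$ on $K_{3\rho}\cap\{x_1\ge\eps r\}$, and the rest of $K_{3\rho}$ lies in $B_{3\eps r}$. So \eqref{charge} and (a) give
\[
\int_\Omega(U\phi-u)_+(s_k)\le\frac U\lambda+\frac V8Ur^N .
\]
The set $\{u<U\phi\}$ lies in $K_{3\rho}\subset B_{2r}$. On its part inside $F$, we have $uv\le U(r^{-2}+g)$ by \eqref{evac}. Its remaining part lies in $B_{24\rho}$. Therefore, by (c),
\begin{align*}
\int_I\int_{\{u<U\phi\}}\big(U|\Delta\phi|+uv\big)&\le2\delta_2\rho^2\,|B_{2r}|\,U\big(\|\Delta\omega\|_{L^1}\rho^{-2}+r^{-2}\big)+\frac U\lambda+J\\
&\le\frac V8Ur^N+\frac U\lambda+J .
\end{align*}
We add these two bounds and use $2/\lambda\le Vr^N/8$. For every $t\in I$, we obtain
\[
\int_K(U-u)_+(t)\le\tfrac38VUr^N+J\le\tfrac12U|K| .
\]
Since $\sqrt u\ge\big(U-(U-u)_+\big)/\sqrt U$, it follows that $\langle\sqrt u\rangle_K\ge\sqrt U/2$ on $I$.

On $I'\times K$ we have $a_1\ge\lambda$. By \eqref{poinc} and Chebyshev's inequality, the subset of $I'\times K$ on which $\sqrt u<\sqrt U/4$ has measure at most $4/(U\lambda)\le4/\lambda$.

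The definitions of $a_1$ and $a_2$ are exchanged by $x\mapsto-x$, while $J$ and the ball in \eqref{ind} are unchanged. So the whole argument, including \eqref{evac} and \eqref{charge}, can be repeated with $(u,v,F,K)$ replaced by $(v,u,-F,-K)$. It shows that the subset of $I'\times(-K)$ on which $\sqrt v<\sqrt U/4$ also has measure at most $4/\lambda$.

The cylinder $I'\times B_\rho$ is contained in both $I'\times K$ and $I'\times(-K)$. Its measure is $\delta_2|B_1|\rho^{N+2}\ge16/\lambda$. Thus $u\ge U/16$ and $v\ge U/16$ hold together on at least half of it. This gives $J\ge\delta_2|B_1|U^2\rho^{N+2}/512$, and \eqref{J} is proved.

\medskip\noindent{\it Passage to the next scale.} By the definitions of $U$, $\rho$ and $\Lambda$,
\[
Ur^N=\delta_1\Lambda r^8,\qquad U^2\rho^{N+2}=\delta_1^2\Lambda^2\kappa^{N+2}r^{(56-2N)/3}=\delta_1^2\Lambda\,r^8\,r^{-2(N-16)/3}.
\]
Because $N\ge16$, the last factor is at least $1$. Hence $J\ge\mu\delta_1^2\Lambda r^8$.

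Let $t\in[t_{k+1},T)$ and $x\in B_{3\rho}$. For $\tau\in I$, we have $\rho^2\le t-\tau\le5\rho^2$ by \eqref{time}. Comparison with the Dirichlet problem in $B_{25\rho}$, together with (d) and (e), gives
\begin{align*}
w(t,x)&\ge\int_I\int_{B_{24\rho}}e^{-(t-\tau)}\rho^{-N}G\Big(\frac{t-\tau}{\rho^2},\frac x\rho,\frac y\rho\Big)(uv)(\tau,y)\,dy\,d\tau\\
&\ge\tfrac12G_0\rho^{-N}J\ \ge\ \Lambda\kappa^6r^8\rho^{-N}=\Lambda\rho^{6-N}=H_{k+1}.
\end{align*}
This completes the induction. In particular, $w(t,0)\to\infty$ as $t\to T$.

\step{Step 5. The diffusivities $d_i(t,x,c_3)$.}
Let $k_0$ be the first index with $R_{k_0}\le r_0$. For $k\ge k_0$, let $j$ be the largest index with $r_j\ge R_k$. Then $j<k$, and $r_{j+1}<R_k$ means $r_j<(R_k/\kappa)^{3/4}$. By \eqref{ind},
\begin{equation}\label{marker}
w\ge H_j\ge\Lambda r_j^{-2}\ge\Lambda\kappa^{3/2}R_k^{-3/2}\ge R_k^{-1}\qquad\text{on }[t_k,T)\times B_{2R_k}.
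\end{equation}
Choose $\chi\in C^\infty(\R,[0,1])$ with $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[1,\infty)$. For $i=1,2$, $t\ge0$, $x\in\overline\Omega$ and $c_3\in\R$, set
\[
d_i(t,x,c_3)=1+\sum_{k<k_0}b_{i,k}(t,x)+\sum_{k\ge k_0}\chi(R_kc_3)\,b_{i,k}(t,x).
\]
As $R_k\to0$, only finitely many terms are nonzero when $c_3$ ranges over a bounded set. So $d_i$ is smooth everywhere, including at $t=T$, and \eqref{H1} holds.

At each time, at most one $b_{i,k}$ is nonzero. Moreover, $b_{i,k}\le2\kappa^{-N-3}R_k^{-4N(N+3)/3}$, and $\chi(R_kc_3)\neq0$ implies $R_k^{-1}\le2c_3$. Since $4N(N+3)/3\le2N^2$, we obtain the stated growth bound.

Finally, \eqref{marker} shows that $d_i(t,x,w(t,x))=a_i(t,x)$ on $[0,T)\times\overline\Omega$. Thus $(u,v,w)$ solves \eqref{syst} with diffusivities $(d_1,d_2,1)$. By the uniqueness in (A), it is the maximal solution and $T^*=T$. Both $T\le3r_0^2$ and $\|w_0-1\|_{L^1}=O(r_0^6)$ tend to zero with $r_0$.\hfill$\Box$

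\begin{rem}
The two proofs meet at the same exponent. For $N=16$, the polynomial in \eqref{quad} has the double root $S=8/5$, which corresponds to $L^{\sigma S}(Q_T)=L^{9/5}(Q_T)$. On the other hand, $q=9/5$ is the only exponent for which $H_k^q\,r_k^{N+2}$ is independent of $k$.
\end{rem}

\section{Extensions}\label{S4}

\subsection{Networks with diffusivities $d_i(c_i)$}

Consider species $A_1,\dots,A_P$ and finitely many reactions $A_{j_1}+A_{j_2}\rightleftharpoons A_{j_3}$ with mass action kinetics and nonnegative rate constants. The case $j_1=j_2$ is allowed. Assume that there are masses $e_i>0$ with $e_{j_1}+e_{j_2}=e_{j_3}$ for every reaction. For the corresponding Neumann problem under \eqref{H2}, global existence is proved in \cite[Theorem 2]{BR15} for $N\le5$.

\begin{cor}
For every such network, every $N$, all diffusivities satisfying \eqref{H2} and every nonnegative initial value in $W^s_p(\Omega)^P$, with $s,p$ as in \eqref{data}, the solution is global.
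\end{cor}

\begin{proof}
We may assume $N\ge3$. Number the species so that $e_1\le\dots\le e_P$. A positive quadratic term in $f_k$ comes from the association of two strictly lighter species. Hence
\[
f_k(c)\le C\Big(W+\sum_{i<k}c_i^2\Big),\qquad W=\sum_ie_ic_i .
\]
Estimate \eqref{lp} therefore holds for $c_k$, with $k^b$ replaced by $C$ and with the additional term $C\int_\Omega\big(c_k^q+\sum_{i<k}c_i^{2q}\big)$ on the right. By Lemma~\ref{lemhardy} and induction on $k$, each $c_k$ is bounded in $L^\infty(0,T;L^q(\Omega))$ for all $q<\infty$. We conclude by (B) and (A).
\end{proof}

\subsection{Diffusivities that depend only on the composition}

\begin{cor}
Let $N\ge16$ and $k^f,k^b,\ud>0$. Add to \eqref{syst} a family of $N+1$ inert species with diffusivity $\ud$ and Neumann boundary conditions. Then finite-time blow-up occurs for suitable smooth nonnegative initial values and smooth diffusivities $d_i\ge\ud$ that depend on the concentrations only.
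\end{cor}

\begin{proof}
We use the normalization of Section~\ref{S3}. Choose $\xi\in C_c^\infty(\Omega\cap B_1)$ with $0\le\xi\le1$ and $\xi=1$ near $0$. Let $z=(z_0,\dots,z_N)$ solve the Neumann heat equation with
\[
z_0(0,x)=1+\xi(x)(1-|x|^2),\qquad z_j(0,x)=1+\xi(x)x_j\quad(1\le j\le N).
\]
At $(t,x)=(0,0)$ we have $\partial_tz_0=-2N$, $\nabla z_0=0$ and $\nabla z_j=\nabla x_j$. So, after a smooth extension to $t<0$, the map $z$ is a diffeomorphism from a neighborhood $\mathcal U$ of $(0,0)$ onto an open set.

Moreover, $z(0,x)=z(0,0)$ only for $x=0$. By compactness, there are $t^*>0$ and an open neighborhood $\mathcal V\subset z(\mathcal U)$ of $z(0,0)$ with the following property: if $0\le t\le t^*$ and $z(t,x)\in\mathcal V$, then $(t,x)\in\mathcal U$.

In the proof of Theorem~\ref{th2}, take $r_0$ so small that $T\le t^*$ and $[0,T]\times\overline B_{2R_0}\subset(z|_{\mathcal U})^{-1}(\mathcal V)$. Outside this cylinder $d_i=1$, and we extend $d_i$ by $1$ to $t<0$. Define
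\[
\tilde d_i(y,c_3)=d_i\big((z|_{\mathcal U})^{-1}(y),c_3\big)\ \text{ for }y\in\mathcal V,\qquad \tilde d_i(y,c_3)=1\ \text{ for }y\notin\mathcal V .
\]
Then $\tilde d_i$ is smooth, and $\tilde d_i(z(t,x),c_3)=d_i(t,x,c_3)$ on $[0,T)\times\overline\Omega$. Hence $(u,v,w,z)$ is the required solution.
\end{proof}

\begin{rem}
We do not know whether blow-up can occur with three species only and $d_i=d_i(c)$. By Theorem~\ref{th1}, this would require $N\ge16$. The critical dimension for networks with general diffusivities is not addressed here.
\end{rem}

\section{Appendix}

\subsection{Proof of Lemma \ref{lemhardy}}

Put
\[
\Phi=\sum_ie_iD_i(c_i)\ge0,\qquad Z(t)=\int_0^t\Phi(\tau)\,d\tau\ge0,\qquad M_0=\|W(0)\|_\infty .
\]
From $\partial_tW=\Delta\Phi$ and $\partial_\nu\Phi=0$, we get
\begin{equation}\label{Z}
W-M_0\le W-W(0)=\Delta Z,\qquad\partial_\nu Z=0 .
\end{equation}
Multiplying by $\Phi=\partial_tZ$ and integrating over $Q_t$, we find
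\[
\int_{Q_t}(W-M_0)\Phi\le-\frac12\int_\Omega|\nabla Z(t)|^2\le0 .
\]
It follows that
\[
\int_{Q_t\cap\{W>M_0+1\}}\Phi\le M_0\int_{Q_t\cap\{W\le M_0+1\}}\Phi .
\]
On $\{W\le M_0+1\}$, all $c_i$ are bounded, and so is $\Phi$. Hence $\|Z(t)\|_{L^1(\Omega)}=\int_{Q_t}\Phi$ is bounded independently of $t<T$.

Let $e^{\tau\Delta}$ be the Neumann heat semigroup. By \eqref{Z}, $\frac d{d\tau}e^{\tau\Delta}Z(t)=e^{\tau\Delta}\Delta Z(t)\ge-M_0$. Since $e^\Delta$ maps $L^1(\Omega)$ into $L^\infty(\Omega)$, we obtain
\[
0\le Z(t)\le e^{\Delta}Z(t)+M_0\le L
\]
for some $L>0$ independent of $t$.

Now let $\varphi\in C^1(\overline\Omega)$. Integration by parts and Young's inequality give
\[
\int_\Omega e^{Z/L}\varphi^2\Delta Z=-\int_\Omega e^{Z/L}\Big(\frac1L\varphi^2|\nabla Z|^2+2\varphi\nabla\varphi\cdot\nabla Z\Big)\le L\int_\Omega e^{Z/L}|\nabla\varphi|^2 .
\]
As $1\le e^{Z/L}\le3$ and $0\le W\le\Delta Z+M_0$, we conclude that
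\[
\int_\Omega W\varphi^2\le\int_\Omega e^{Z/L}(\Delta Z+M_0)\varphi^2\le3L\int_\Omega|\nabla\varphi|^2+3M_0\int_\Omega\varphi^2 .
\]
The case $\varphi\in H^1(\Omega)$ follows by density.\hfill$\Box$

\subsection{Proof of Lemma \ref{lemkato}}

By assumption, $a_1\nabla z=\nabla z$. So $y=z-u$ satisfies
\[
\partial_ty-\divv(a_1\nabla y)=\partial_tz-\Delta z+uv-w,\qquad\partial_\nu y=0 .
\]
Multiply by $\min(1,ny_+)$ and integrate over $(t',t'')\times\Omega$. After integration by parts, the diffusion term is nonnegative and may be dropped. The lemma follows by dominated convergence as $n\to\infty$.\hfill$\Box$

\end{document}
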